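# Coulomb Splitting and Broadening of Capacitance Peaks in Quantum Dot Arrays: Exact Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacitance spectrum of a gated array of interacting quantum dots is studied analytically. The splitting and the widths of the charging peaks are obtained in closed form, with explicit two-sided error bounds valid for any temperature, any interaction strength, and any arrangement of the dots. For the parameters of InAs self-assembled dots the bounds fix the splitting to about 1%. The broadening is of first order in the interdot interaction, so it is not mainly caused by the random Coulomb potential. The leading correction to mean-field theory is found exactly at zero temperature, and it makes the second peak wider than the first. A criterion for negative compressibility of an ordered array is also proved.

## I. Introduction

The capacitance of a quantum dot array measures the energies needed to add electrons to the dots. These energies contain both the properties of a single dot and the repulsion from all the others. To separate the two one has to solve a disordered many-electron problem with a long-range interaction.

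Medeiros-Ribeiro, Pikus, Petroff, and Efros [1] formulated this problem for InAs dots and treated it by Monte Carlo simulation. They also gave two rough estimates, relating the extra splitting of the peaks to the average interdot potential and the extra width to its dispersion. Later works replaced the dots by a uniform charged sheet [2] or simulated finite arrays with realistic screening [3]. In such mean-field descriptions a lateral repulsion stretches the peaks, as has long been known in electrochemistry [4]. Correlations have been treated for the clean electron gas [5] and, within the locator approximation, for the Coulomb glass [6]. These works give no error bounds. General rigorous bounds on the mean-field approximation exist [7], but they do not exploit the disorder and are at best of first order in the interaction, like the effect to be calculated.

The focus of the present work is on what lies beyond mean-field theory in the model of Ref. [1]. We prove that the correlation energy is bounded at all couplings by an explicit quantity of second order, and we find its leading term. To our knowledge neither result has been obtained before.

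The paper is organized as follows. Section II recalls the experiment and defines the quantities to be calculated. Section III describes the model and proves the bounds. Section IV applies them to the splitting, the widths, and ordered arrays.

## II. Experiment

No new measurements or simulations are reported here. In the samples of Ref. [1] the dots have density $N\approx10^{10}\,{\rm cm}^{-2}$ and minimum separation $r_{\min}=25$ nm. They lie at a distance $d$ from the back gate, with $d=45$ nm in sample A and $20$ nm in sample B. After the background is subtracted, the capacitance is proportional to $\chi=d\nu/d\mu$. Here $\nu$ is the mean number of electrons per dot and $\mu=eV$, where $V$ is the gate voltage divided by the lever arm.

Since the two peaks overlap, we define their parameters without a fit. We cut the spectrum into two halves of equal area and set

$$
\delta=\int_1^2\mu\,d\nu-\int_0^1\mu\,d\nu,\qquad
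w_k=\int_{k-1}^{k}\left|\mu(\nu)-\mu(k-\tfrac12)\right|d\nu .\tag{1}
$$

The splitting $\delta$ is the distance between the centroids of the halves, and the width $w_k$ is the mean absolute deviation of half $k=1,2$. For well separated Gaussians, $\delta$ is the distance between the maxima and $w_k=\sqrt{2/\pi}\,\sigma_k$.

## III. Theoretical Model

The Hamiltonian of Ref. [1] for $M$ dots can be written as

$$
H=\sum_i\sum_{k=1}^{n_i}(\varphi_i+\epsilon_k-\mu)+\tfrac12\,n\cdot Un,\qquad n_i=0,1,2 .\tag{2}
$$

In the first term, the $\varphi_i$ are independent Gaussian energies with density $p(\varphi)$, zero mean, and width $\sigma$. The addition energies differ by $\Delta=\epsilon_2-\epsilon_1=W-e^2/2\kappa d\ge0$, where $W$ is the charging energy and $\kappa$ the dielectric constant. The second term is the screened repulsion, with $U_{ii}=0$ and

$$
U_{ij}=\frac{e^2}{\kappa}\left[\frac1{r_{ij}}-\frac1{\sqrt{r_{ij}^2+4d^2}}\right].
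$$

The positions are fixed and arbitrary. A bar denotes the average over dots, and $\mathbb E$ the average over random energies. The geometry enters through $J_i=\sum_jU_{ij}$ and the averages

$$
J=\overline{J_i},\quad K=\overline{\textstyle\sum_jU_{ij}^2},\quad P=\overline{(J_i-J)^2},\quad \Lambda=\overline{\lambda_i^2},\quad B=\overline{J_i^3}.
$$

Here $\lambda_i$ depends on the distance $D_i$ from dot $i$ to its nearest neighbor:

$$
\lambda_i=\frac{e^2}{\kappa}\times\begin{cases}1/D_i-1/4d,&D_i\le2d,\\ d/D_i^2,&D_i\ge2d.\end{cases}\tag{3}
$$

Let $\omega(\mu)$ be the exact averaged grand potential per dot at temperature $T$ (in energy units), so that $\chi=-\omega''$. For an isolated dot at chemical potential $x$, we write $\omega_0(x)$ for the same quantity, $\nu_0=-\omega_0'$ for the filling, and $\rho=\nu_0'$ for the density of states. Its maximum is $\rho_m\le\sqrt{2/\pi}/\sigma$. Let $v(x)$ be the variance of $n$ for this dot over both thermal fluctuations and disorder.

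The Hartree approximation is given parametrically by

$$
\nu=\nu_0(x),\quad \mu=x+J\nu,\quad \omega_H=\omega_0(x)-\tfrac12J\nu^2,\quad \chi_H=\frac{\rho}{1+J\rho}.\tag{4}
$$

In this section $x$ and $\nu$ are tied to $\mu$ by Eq. (4). We define the correlation energy $\Gamma=\omega_H-\omega$ and put

$$
S^2=vK+\nu^2P .
$$

Our main result is that, for all $T$, $M$, and $\mu$,

$$
\boxed{\,0\le\Gamma\le G(\nu)\equiv\min\left\{\rho_m(S^2+\Lambda),\;2S+4\sqrt\Lambda\right\}.}\tag{5}
$$

This form assumes $\Delta\ge4\lambda_i$ for all $i$, which is true for both samples. Otherwise Eq. (5) holds with $\Lambda$ replaced by $4\Lambda$ in the first entry.

The second result identifies the leading term. For $J\le\sigma$,

$$
\tfrac12\rho\,(S^2-T\rho K)-R\le\Gamma\le\tfrac12\rho S^2+R,\tag{6}
$$

where $\rho=\rho(x)$, $\max R=O(B/\sigma^2)$, and $\int R\,d\mu=O(B/\sigma)$. All constants in $O(\cdot)$ are pure numbers, independent of $T$, $M$, $\Delta$, and the positions.

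The third result concerns the capacitance at each voltage. Let $g=\sqrt{2/\pi}/\sigma$, and let $Y_i$ be the sum of the products $(gU_{ij})(gU_{jl})\cdots$ over all self-avoiding paths of at least one step starting at $i$. For every $T>0$, however small,

$$
\chi(\mu)=\chi_H(\mu)+O\!\left(\overline{J_iY_i}/\sigma^2\right).\tag{7}
$$

If $\alpha=g\max J_i<1$, then $Y_i\le\alpha/(1-\alpha)$ and the error is of second order.

The derivation consists of six steps.

**1) Trial state.** Put the dots independently in their isolated equilibrium states at chemical potential $x$. The Gibbs variational principle gives $\omega\le\omega_0(x)+(x-\mu)\nu+J\nu^2/2=\omega_H$. Hence $\Gamma\ge0$.

**2) Elimination of temperature.** We bound the grand potential by a ground state energy with extra disorder. The idea is that of Hazan and Jaakkola [8], but we need a version that preserves the gap $\Delta$.

For an isolated dot with given $\varphi$ and $T>0$, let $q_k(x)$ be the probability that $n\ge k$. It increases from 0 to 1. Draw $\xi$ uniformly from $(0,1)$ and define two *levels* $\ell_k(\xi)$ by $q_k(\ell_k)=\xi$. The number of levels below $x$ has the equilibrium distribution of $n$. The averaged density of levels is therefore $\rho$, and $\mathbb E\sum_k\min(0,\ell_k-x)=\omega_0(x)$. The Boltzmann weights give

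$$
\frac{q_1}{1-q_1}\ge e^{(x-\varphi-\epsilon_1)/T},\qquad \frac{q_2}{1-q_2}\le e^{(x-\varphi-\epsilon_2)/T},
$$

so that $\ell_2-\ell_1\ge\Delta$.

Now take any distribution of $n$, with $y_k={\rm Prob}(n\ge k)$ and entropy $\mathcal S$. We claim that

$$
F(y)\equiv\sum_k(\varphi+\epsilon_k)y_k-T\mathcal S\;\ge\;\sum_k\int_0^{y_k}\ell_k(\xi)\,d\xi .\tag{8}
$$

The derivative of the difference of the two sides with respect to $y_2$ is

$$
T\ln\frac{q_1(\ell_2(y_2))-y_2}{y_1-y_2}.
$$

It changes sign once, from negative to positive, on the equilibrium curve $y_k=q_k(x)$. On that curve both partial derivatives vanish, so the difference equals its value at $y=0$, which is zero. This proves Eq. (8).

Next generate the Gibbs state of the whole array one dot at a time. Let $y_{ik}$ be the probability that $n_i\ge k$, given $n_1,\dots,n_{i-1}$. Take independent uniform $\xi_i$, and let $n_i$ be the number of $k$ with $\xi_i<y_{ik}$. By the chain rule for entropy, the grand potential is the mean of

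$$
\sum_i[F_i(y_i)-\mu n_i]+\tfrac12n\cdot Un .
$$

Since $\xi_i$ is independent of $y_i$, Eq. (8) shows that the mean of $F_i$ is at least the mean of $\sum_{k\le n_i}\ell_{ik}$. Thus

$$
M\omega\ge\mathbb E\min_n\tilde H(n),\tag{9}
$$

where $\tilde H$ is Eq. (2) with $\varphi_i+\epsilon_k$ replaced by $\ell_{ik}$. Levels of different dots are independent. At $T=0$ we simply take $\ell_{ik}=\varphi_i+\epsilon_k$.

**3) Electrostatic inequality.** We use Onsager's smearing argument [9], with image charges added. For any real $z_i$, spread the charge $ez_i$ over a sphere of radius $a_i=D_i/2$ around dot $i$. Place an oppositely charged copy a distance $2d$ below it.

A sphere can overlap only its own image, so all other pairs interact as point charges. Two unit shells of radius $a$ at distance $b$ have mutual energy $1/b$ for $b\ge2a$ and $1/a-b/4a^2$ for $b\le2a$. Each has self-energy $1/2a$. The total field energy is therefore $z\cdot Uz+2\sum_i\lambda_iz_i^2$. It cannot be negative, so

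$$
\tfrac12z\cdot Uz\ge-\sum_i\lambda_iz_i^2 .\tag{10}
$$

**4) Bound on all rearrangements.** Let $m_i$ be the number of levels of dot $i$ below $x$. Put $z=n-m$ and $\eta_i=(Um)_i-J\nu$. The field $\eta_i$ is independent of the levels of dot $i$, and

$$
\overline{\mathbb E\eta_i}=0,\qquad\overline{\mathbb E\eta_i^2}=S^2 .
$$

Expanding the interaction about $m$ gives the identity

$$
\tilde H(n)=\sum_i\sum_{k\le n_i}(\ell_{ik}-x+\eta_i)-\tfrac12m\cdot Um+\tfrac12z\cdot Uz .\tag{11}
$$

In particular, $\mathbb E\tilde H(m)=M\omega_H$. By Eq. (10), the energy gained in any rearrangement, however many dots it involves, is bounded by a sum of single-dot terms:

$$
\tilde H(m)-\tilde H(n)\le\sum_i\Big[\lambda_iz_i^2-\eta_iz_i-{\sum_k}'|\ell_{ik}-x|\Big].\tag{12}
$$

The primed sum runs over the levels whose occupation changes.

Consider one dot and one sign $s$ of $z$, and put $u=\lambda-s\eta$. Let $\tau$ be the distance from $x$ to the nearest level on that side, or infinity if there is none. The probability density of $\tau$ is at most $\rho_m$. A second level on the same side is at distance at least $\tau+\Delta\ge\tau+4\lambda$. With $u_+=\max(u,0)$, the bracket in Eq. (12) is thus at most

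$$
(u-\tau)_++(u-2\lambda-\tau)_+
$$

for both $|z|=1$ and $|z|=2$. Averaging over $\tau$ at fixed $\eta$ and adding the two signs, we obtain at most

$$
\frac{\rho_m}{2}\sum_{s=\pm1}\left[(\lambda-s\eta)_+^2+(-\lambda-s\eta)_+^2\right]=\rho_m(\lambda^2+\eta^2).
$$

Together with Eq. (9), this gives the first entry of Eq. (5).

If $\Delta<4\lambda$, we use $z^2\le2|z|$ instead. Each level then contributes at most $(2\lambda-s\eta-|\ell-x|)_+$, and the average is at most $\rho_m(4\lambda^2+\eta^2)$. Finally, the bracket never exceeds $2|\eta|+4\lambda$, which gives the second entry.

**5) Second-order term.** Let $\hat J_i=\max(J_i,J)$, and let $b_i$ count the levels of dot $i$ in the interval $I_i=[\mu-2\hat J_i,\mu]$. In the ground state of $\tilde H$, dot $i$ is filled up to $\mu-(Un)_i$. This energy and $x$ both lie in $I_i$, so $|z_i|\le b_i$.

The $b_i$ are independent, with means $\beta_i=\nu_0(\mu)-\nu_0(\mu-2\hat J_i)$. Minimizing the first term of Eq. (11) dot by dot gives

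$$
\Gamma\le\overline{\mathbb EA(\eta_i)}+R_1,\qquad R_1=\frac{\beta\cdot U\beta}{2M},
$$

where $A(\eta)=\omega_0(x)+\nu\eta-\omega_0(x-\eta)$.

For the opposite inequality, let $\omega_i(x)$ and $\tilde m_i(x)$ be the grand potential and mean occupation of the isolated dot $i$ at given $\varphi_i$. Put $\tilde\eta_i=(U\tilde m)_i-J\nu$. Use the product trial state in which dot $i$ has chemical potential $x-\tilde\eta_i\in I_i$. Its grand potential is

$$
\sum_i\omega_i(x-\tilde\eta_i)-\tfrac12\tilde m\cdot U\tilde m+\tfrac12\tilde z\cdot U\tilde z,\qquad \tilde z_i=\tilde m_i(x-\tilde\eta_i)-\tilde m_i(x).
$$

Here $|\tilde z_i|\le\tilde m_i(\mu)-\tilde m_i(\mu-2\hat J_i)$. These majorants are independent and have means $\beta_i$. Therefore $\Gamma\ge\overline{\mathbb EA(\tilde\eta_i)}-R_1$. The mean thermal variance of $n$ is $T\rho$, so $\overline{\mathbb E\tilde\eta_i^2}=S^2-T\rho K$.

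It remains to bound the remainders. We have $\beta_i\le2\rho_m\hat J_i$, $\int\beta_i\,d\mu=4\hat J_i$, and

$$
\hat J\cdot U\hat J\le\sum_iJ_i\hat J_i^2\le2MB .
$$

Hence $R_1\le4\rho_m^2B$ and $\int R_1d\mu\le8\rho_mB$. Both $|\eta_i|$ and $|\tilde\eta_i|$ are at most $2\hat J_i$, and in this range

$$
\left|A(\eta)-\tfrac12\rho(x)\eta^2\right|\le2\hat J_i^2\int_{-2\hat J_i}^{2\hat J_i}|\rho'(x+t)|\,dt .
$$

The function $\rho$ is a superposition of Gaussians of width $\sigma$ with total weight 2. Thus $\rho'=O(\sigma^{-2})$, $\rho''=O(\sigma^{-3})$, and $\int|\rho'|dx=O(\sigma^{-1})$. Since $d\mu\le2\,dx$ for $J\le\sigma$, Eq. (6) follows.

**6) Capacitance at a given voltage.** We use a cavity recursion, averaged over the energy of the removed site as in Ref. [10]. We allow some dots to be *pinned* at fixed nonrandom occupations in $[0,2]$.

Summing over all other free dots leaves a free dot $i$ with addition energies $\varphi_i+\epsilon_k+h_k$, where

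$$
h_k=\int_{k-1}^kds\sum_jU_{ij}\langle n_j\rangle_s\in[0,2J_i].\tag{13}
$$

The thermal average $\langle\cdot\rangle_s$ is taken with dot $i$ pinned at $s$, so $h_k$ does not depend on $\varphi_i$. Let $\theta_k$ be the indicator of $n_i\ge k$. Then

$$
\chi_i\equiv\partial_\mu\langle n_i\rangle=\sum_kc_k(1-\partial_\mu h_k),\qquad c_k=\frac{{\rm Cov}(n_i,\theta_k)}{T}=-\frac{\partial\langle\theta_k\rangle}{\partial\varphi_i}.
$$

Each $c_k$ is nonnegative and has unit integral over $\varphi_i$. Its average over $\varphi_i$,

$$
r_k(h_1,h_2)=\int p\,c_k\,d\varphi_i=\int p'\,\langle\theta_k\rangle\,d\varphi_i ,
$$

therefore lies in $[0,g/2]$. The derivatives $-\partial\langle\theta_k\rangle/\partial h_l={\rm Cov}(\theta_k,\theta_l)/T$ are nonnegative and sum to $c_k$. Hence $\sum_l|\partial r_k/\partial h_l|\le\max|p'|=O(\sigma^{-2})$. Also, $r_1(h,h)+r_2(h,h)=\rho(\mu-h)$.

Induction on the number of free dots, with paths restricted to free dots, now gives $\mathbb E|\partial_\mu h_k|\le Y_i$ and $\mathbb E|\chi_i|\le g(1+Y_i)$. For the unrestricted sums $Y_j\ge gJ_j$, so every pinned system obeys $\mathbb E\chi_j=\rho(\mu)+O(Y_j/\sigma)$. Inserting this into the derivative of Eq. (13), we find for the original array

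$$
\sum_k\mathbb E\,r_k\,\partial_\mu h_k=J_i\rho(\mu)^2+O\!\left([J_iY_i+(UY)_i]/\sigma^2\right).
$$

Next, $\langle n_j\rangle_s$ lies between $\tilde m_j(\mu-2J_j)$ and $\tilde m_j(\mu)$. Both $h_k$ thus differ from $\sum_jU_{ij}\tilde m_j(\mu)$ by a quantity of mean absolute value $O((UY)_i)$. Replacing them by this sum and expanding $\rho$ gives

$$
\sum_k\mathbb E\,r_k=\rho(\mu)-J_i\nu_0(\mu)\rho'(\mu)+O\!\left([J_iY_i+(UY)_i]/\sigma^2\right).
$$

Since $\overline{(UY)_i}=\overline{J_iY_i}$, we obtain $\chi=\rho-J(\nu_0\rho'+\rho^2)+O(\overline{J_iY_i}/\sigma^2)$, with all functions taken at $\mu$. Equation (4) gives the same expansion for $\chi_H$, with an error $O(J^2/\sigma^3)$ that is of no larger order. This proves Eq. (7).

## IV. Results and Analysis

We begin with the splitting and the widths. The free energy per dot is $f(\nu)=\sup_\mu[\omega+\mu\nu]$, and $\mu=f'$. Its Hartree value is $f_0+J\nu^2/2$, where the index 0 refers to isolated dots. Equation (5) implies

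$$
f=f_0+\tfrac12J\nu^2-\gamma(\nu),\qquad0\le\gamma(\nu)\le G(\nu).
$$

The empty and full arrays are described exactly, so $\gamma(0)=\gamma(2)=0$. The quantities in Eq. (1) are second differences of $f$:

$$
\delta=f(2)-2f(1)+f(0),\qquad w_k=f(k)-2f(k-\tfrac12)+f(k-1).
$$

It follows that

$$
\boxed{\begin{aligned}0&\le\delta-\delta_0-J\le2G(1),\\ -G(1)&\le w_k-w_0-J/4\le2G(k-\tfrac12).\end{aligned}}\tag{14}
$$

For $T\ll\sigma$, $\delta_0$ is twice the mean of $|\Delta/2+\varphi|$, and $w_0$ is the mean absolute deviation of that variable about its median. The estimate $J$ proposed in Ref. [1] for the extra splitting is thus a rigorous lower bound, with a known maximum error. The width grows by one quarter of the same energy.

To apply Eq. (14) we take $W=23$ meV and $\sigma=8.5$ meV from Ref. [1], with $N=10^{10}\,{\rm cm}^{-2}$ and $e^2/\kappa=112$ meV nm. The actual positions are not available. As in Ref. [1], we estimate the geometrical averages by treating the neighbors of a dot as uncorrelated beyond $r_{\min}$. Then $J=N\int U\,d^2r$, $P=K=N\int U^2d^2r$, and $D_i$ exceeds $r$ with probability $\exp[-\pi N(r^2-r_{\min}^2)]$. Table I gives the result.

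*Table I. Geometrical constants and the bounds (14), rounded. Energies are in meV, and $K$ and $\Lambda$ are in meV².*

| Sample | $J$ | $K$ | $\Lambda$ | $G(\frac12)$ | $G(1)$ | $\delta_0$ | $\delta$ | $w_0$ | $w_1$ |
|---|---|---|---|---|---|---|---|---|---|
| A | 4.8 | 3.2 | 3.5 | 0.25 | 0.36 | 23.4 | 28.2–28.9 | 6.0 | 6.9–7.7 |
| B | 1.6 | 0.8 | 1.6 | 0.10 | 0.13 | 22.2 | 23.7–24.0 | 5.9 | 6.1–6.5 |

The simulation of sample A in Ref. [1] gave two Gaussians about 24.5 meV apart and 9.5 meV wide. Such a curve has $\delta-\delta_0\approx2.9$ meV and $w_k-w_0\approx0.7$ meV, in the ratio 4:1 given by the leading terms of Eq. (14). The magnitudes correspond to $N\approx0.6\times10^{10}\,{\rm cm}^{-2}$. They are not compatible with a density of exactly $10^{10}\,{\rm cm}^{-2}$, a value that Ref. [1] quotes only approximately.

We now turn to the origin of the broadening. In the "Coulomb disorder" picture of Ref. [1], $\sigma^2$ increases by about $K$. For sample A this would raise $w_1$ by at most 0.15 meV, whereas Eq. (14) requires at least 0.8 meV. That mechanism accounts for less than a fifth of the effect.

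The correct law is simplest for resolved peaks at $T=0$. Let $\Delta\to\infty$, with $\mu$ measured from $\epsilon_k$; our bounds are uniform in this limit. We have $\chi-\chi_H=\Gamma''$, and $\Gamma$ has Gaussian tails on both sides of each peak. Integration by parts shows that the exact peak has the Hartree centroid. Its variance $\sigma_k^2$ exceeds the Hartree variance by $2\int\Gamma\,d\mu$.

Let $y(\varphi)$ be the Gaussian distribution function. The Hartree variance is that of $\varphi+Jy(\varphi)$. Since $y$ is uniform on $(0,1)$ and ${\rm Cov}(\varphi,y)=\sigma/2\sqrt\pi$, it equals $\sigma^2+J\sigma/\sqrt\pi+J^2/12$. By Eq. (5), this is a lower bound on $\sigma_k^2$ at any coupling. For $J\le\sigma$, Eq. (6) gives

$$
2\int\Gamma\,d\mu=\int_0^1\left[Ky(1-y)+P(k-1+y)^2\right]dy+O(B/\sigma),
$$

where we used $\rho\,d\mu=(1+J\rho)\,dy$ and $J(K+P)\le2B$. Therefore

$$
\boxed{\begin{aligned}\sigma_1^2&=\sigma^2+\frac{J\sigma}{\sqrt\pi}+\frac{J^2}{12}+\frac K6+\frac P3+O(B/\sigma),\\ \sigma_2^2&=\sigma_1^2+2P+O(B/\sigma).\end{aligned}}\tag{15}
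$$

The dominant correction is linear in $J$. It arises because dots that fill late are repelled by those that filled early. The term $K/6$ comes from random occupations and survives in a perfect lattice. Only $P$ reflects random positions, and it makes the second peak wider even when all charging energies are equal.

As a check, consider two dots with interaction $U$. Their first addition energies are $\min(\varphi_1,\varphi_2)$ and $\max(\varphi_1,\varphi_2)+U$, so $\sigma_1^2=\sigma^2+U\sigma/\sqrt\pi+U^2/4$. This is Eq. (15) with $J=U$, $K=U^2$, and $P=0$.

Finally, Ref. [1] suggested that $dn/dV$ may change sign in an ordered array with weak disorder. For the Hamiltonian (2) in equilibrium this cannot happen, since $\chi$ is proportional to the variance of the total charge. The quantity that can become negative, as in the experiment of Ref. [11], is the inverse compressibility $d\mu/d\nu-J_0$. Here $J_0=4\pi e^2Nd/\kappa$ is the plane-capacitor term [5].

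Take a large lattice, so that $J_i\to J$ and $\lambda_i=\lambda$, with resolved peaks at $T=0$. Equation (10) with $z_i=n_i-\frac12$ gives

$$
\tfrac12n\cdot Un\ge\tfrac12J\sum_in_i-\tfrac18MJ-\tfrac14M\lambda .
$$

Hence $0\le\gamma(\frac12)\le\lambda/4$, while $\gamma(1)=0$. By Eq. (1), $4w_1$ is the average of $d\mu/d\nu$ over the first peak with the normalized weight $4\min(\nu,1-\nu)$. The averaged inverse compressibility $X=4w_1-J_0$ therefore obeys

$$
0\le X-\left[4\sqrt{2/\pi}\,\sigma-(J_0-J)\right]\le2\lambda .\tag{16}
$$

For a triangular lattice with $Nd^2\to\infty$, put $E_0=e^2\sqrt N/\kappa$. The Madelung sum is $J_0-J=3.921E_0$ [12], and $\lambda=0.931E_0$. Thus $X$ is negative for $\sigma<0.64E_0$ and positive for $\sigma>1.23E_0$. At $N=10^{10}\,{\rm cm}^{-2}$ the sign changes between 0.7 and 1.4 meV.

## V. Conclusions

We have obtained the splitting and the widths of the capacitance peaks of an interacting dot array with explicit error bounds at every temperature and coupling, Eq. (14). They allow the charging energy and the size disorder to be extracted from a spectrum without simulation. The variances of resolved peaks at zero temperature were found exactly through second order, Eq. (15).

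These statements concern the equilibrium model (2), and the numbers in Table I also depend on the assumed statistics of the positions. The pointwise bound (7) is useful only when disorder dominates. In ordered arrays with weak disorder, Eq. (16) guarantees negative compressibility, but the fine structure of the peaks in that regime remains open.

## References

[1] G. Medeiros-Ribeiro, F. G. Pikus, P. M. Petroff, and A. L. Efros, Phys. Rev. B **55**, 1568 (1997); cond-mat/9608040.

[2] P. N. Brounkov *et al.*, Appl. Phys. Lett. **73**, 1092 (1998); A. J. Chiquito *et al.*, Phys. Rev. B **61**, 5499 (2000); R. Wetzler *et al.*, Appl. Phys. Lett. **77**, 1671 (2000).

[3] R. Wetzler, A. Wacker, and E. Schöll, Phys. Rev. B **68**, 045323 (2003).

[4] This is the Frumkin isotherm; see E. Laviron, J. Electroanal. Chem. **52**, 395 (1974). Equation (4) is its analog for disordered dots and is not claimed as new.

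[5] B. Skinner and B. I. Shklovskii, Phys. Rev. B **82**, 155111 (2010); B. Skinner and M. M. Fogler, arXiv:1009.5430.

[6] M. Müller and L. B. Ioffe, Phys. Rev. Lett. **93**, 256403 (2004); M. Müller and S. Pankov, Phys. Rev. B **75**, 144201 (2007).

[7] A. Basak and S. Mukherjee, Probab. Theory Relat. Fields **168**, 557 (2017); F. Augeri, *ibid.* **180**, 1 (2021).

[8] T. Hazan and T. Jaakkola, arXiv:1206.6410.

[9] L. Onsager, J. Phys. Chem. **43**, 189 (1939). Radii set by the nearest neighbor appear in F. J. Dyson and A. Lenard, J. Math. Phys. **8**, 423 (1967).

[10] D. Gamarnik, D. A. Goldberg, and T. Weber, Math. Oper. Res. **39**, 229 (2014). The self-avoiding-path recursion for spin systems goes back to D. Weitz, Proc. 38th ACM STOC, 140 (2006).

[11] J. P. Eisenstein, L. N. Pfeiffer, and K. W. West, Phys. Rev. Lett. **68**, 674 (1992). For the related effect in a moiré lattice see arXiv:2102.10823.

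[12] L. Bonsall and A. A. Maradudin, Phys. Rev. B **15**, 1959 (1977).
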